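\documentclass{elsarticle}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{problem}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}

\begin{document}

\begin{frontmatter}

\title{On Flatness and Mono-flatness of Semimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine all semirings over which every mono-flat left
  semimodule is flat, that is, over which the Govorov--Lazard theorem
  holds in its classical form.  They are exactly the additively
  regular semirings whose additive idempotents satisfy a stabilization
  condition for sequences of matrices, analogous to Bass's
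  T-nilpotency.  This solves a problem posed by Katsov in 2004.  In
  particular, a finite semiring has the property iff it is additively
  regular; an additively cancellative semiring has it iff it is a
  ring; every bounded distributive lattice has it; and the property is
  not left-right symmetric.  The necessity of additive regularity
  comes from one countable commutative monoid whose scalar extension
  is mono-flat over every semiring, but flat only over the additively
  regular ones.  We also show that every left perfect semiring is a
  ring, as Katsov conjectured for additively regular semirings, and
  that all left semimodules are mono-flat only over von Neumann
  regular rings.
\end{abstract}

\end{frontmatter}

\section{Introduction}

By the Govorov--Lazard theorem, a module over a ring is a filtered
colimit of finitely generated free modules as soon as tensoring with
it preserves monomorphisms.  Over a semiring these are two different
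properties.  Katsov \cite{kat:flat} proved that the filtered colimits
of finitely generated free semimodules are the semimodules whose
tensor functor preserves all finite limits.  These are called
\textit{flat}, while those whose tensor functor preserves
monomorphisms are called \textit{mono-flat}.  He showed by an example
that a mono-flat semimodule need not be flat, and asked for a
description of the semirings over which the two notions coincide
\cite[Example~3.7 and Problem~3.9]{kat:flat}.

The answer has been known in special classes.  The notions coincide
over the Boolean semifield $\B$ and over finite Boolean algebras (see
\cite{bm}, \cite{kat:bool} and \cite[Theorem~3.2]{kat:flat}).  Katsov
and Nam settled the case of additively regular semisimple semirings
\cite[Theorem~5.19]{kn}, and Katsov, Nam and Zumbr\"agel that of
simple semirings with an infinite element or a projective minimal
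one-sided ideal \cite[Theorem~5.17]{knz}.  For commutative semigroups,
tensor products and directed colimits of free objects were studied
much earlier \cite{fulp,grillet}.  More recently, the comparison of
the two notions came up again, and was left undecided, in the work of
Borger and Jun on the foundations of algebraic geometry over semirings
such as $\N$, $\Q^+$ and $\R^+$ \cite[Section~2]{bj}.

Here we solve Katsov's problem for arbitrary semirings.  Call an
additively idempotent semiring \textit{left T-stable} if, for all
sequences of matrices over it with
\[
  A_n\le B_n\quad\text{and}\quad B_nA_{n+1}\le A_nB_{n+1}
  \qquad (n\ge 0),
\]
the equation $A_0E=B_0E$ has a solution with $A_1\cdots A_n\le E\le
B_1\cdots B_n$ for some $n\ge1$.  Our main result
(Theorem~\ref{thm:main}) says that \textit{all mono-flat left
$R$-semimodules are flat iff $R$ is additively regular and its
semiring of additive idempotents is left T-stable.}

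Section~2 fixes notation and recalls the equational criterion for
flatness.  In Section~3 we construct a commutative monoid $\Omega$
such that $R\otimes\Omega$ is always mono-flat, but is flat only if
$R$ is additively regular (Theorem~\ref{thm:omega}).  Thus the two
notions differ over $\N$, $\Q^+$ and $\R^+$.  Section~4 gives an
equational criterion for mono-flatness over additively idempotent
semirings (Theorem~\ref{thm:criterion}) and reduces the additively
regular case to the additively idempotent one
(Theorem~\ref{thm:reduction}).

In Section~5 we prove the main theorem and apply it to finite
semirings, distributive lattices, semisimple semirings, group
semirings and simple semirings
(Corollaries~\ref{cor:finite}--\ref{cor:semisimple} and
Examples~\ref{ex}).  Section~6 contains two short complements.  The
first (Theorem~\ref{thm:perfect}) proves the conjecture of
\cite{kat:perf} on perfect semirings, of which special cases were
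obtained in \cite[Corollary~5.12]{kat:perf}, \cite[Theorem~5.2]{knt}
and \cite[Theorem~5.15]{knz}.  The second
(Theorem~\ref{thm:absolute}) describes the semirings all of whose left
semimodules are mono-flat.

Two open problems are stated along the way.  Our general references
are \cite{golan} for semirings and \cite{lam} for modules over rings.

\section{Preliminaries}

A \textit{semiring} has an absorbing zero and an identity, and need
not be commutative; we allow $0=1$.  Semimodules are unital.  The
semimodules over $\N=\{0,1,2,\dots\}$ are the commutative monoids, and
$\B=\{0,1\}$ is the semifield with $1+1=1$.  Additive idempotents are
ordered by $x\le y$ iff $x+y=y$, and matrices are ordered entrywise.
A semiring $R$ is \textit{additively regular} if $1+x+1=1$ for some
$x\in R$, or equivalently, if $(R,+)$ is a regular semigroup.

We write $\overline R$ for the quotient of $R$ in which $r$ and $r'$
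are identified iff $r+v=r'+v'$ for some additively invertible $v,v'$.
The semiring $\overline R$ is \textit{zerosumfree}, \textit{i.e.},
$x+y=0$ implies $x=y=0$, and it is zero iff $R$ is a ring.  If
$\overline R$ is additively regular, then so is $R$, since
$1+x+1+v=1+v'$ gives $1+(x+v-v')+1=1$.

Tuples of elements of a left semimodule $M$ are written as columns,
and tuples of elements of a right semimodule $X$ as rows.  The free
right semimodule $R^k$ consists of columns of scalars.  Matrices are
finite and have the sizes required by the formulas, $I$ is an identity
matrix, and $(U;V)$ means $U$ placed above $V$.

The \textit{tensor product} $X\otimes_RM$ \cite{kat:tensor} is the
commutative monoid that is universal for the $R$-balanced maps on
$X\times M$ which are monoid homomorphisms in each variable.  For a
row $x$ and a column $m$ of the same length we put $x\otimes
m:=\sum_ix_i\otimes m_i$, so that $xC\otimes p=x\otimes Cp$.  The
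semimodule $M$ is \textit{flat} if $-\otimes_RM$ preserves finite
limits, and \textit{mono-flat} if it preserves injective
homomorphisms.  Flat semimodules are mono-flat.

\begin{theorem}[{\cite[Theorem~2.10]{kat:flat}; see also
    \cite[Section~3]{bj}}]\label{thm:lazard}
  For a left $R$-semimodule $M$, the following are equivalent:
  \begin{enumerate}[\ \ (i)\ ]
  \item $M$ is flat;
  \item $M$ is a filtered colimit of finitely generated free
    semimodules;
  \item if $Um=Vm$ for matrices $U,V$ over $R$ and a column $m$ over
    $M$, then $m=Cp$ and $UC=VC$ for some matrix $C$ over $R$ and some
    column $p$ over $M$.
  \end{enumerate}
\end{theorem}

Condition (iii) just says that the category of homomorphisms from
finitely generated free semimodules to $M$ is filtered.  We also need
the usual description of equality in a tensor product.

\begin{lemma}\label{lem:chain}
  Let the entries of a row $g$ of length $k$ generate $X$, and let
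  $g\otimes u=g\otimes v$ in $X\otimes_RM$.  Then there are columns
  $u=u_0,u_1,\dots,u_r=v$ in $M^k$, with $r\ge1$, a column $p$ over
  $M$, and matrices $C_i,D_i$ such that
  \[
    u_{i-1}=C_ip,\qquad u_i=D_ip,\qquad gC_i=gD_i\qquad(1\le i\le r).
  \]
  In particular, if $M$ is mono-flat and $Wu=Wv$ for a matrix $W$,
  then there is such a chain with $WC_i=WD_i$.
\end{lemma}

\begin{proof}
  The pairs $(Cp,Dp)$ with $gC=gD$ form a reflexive and symmetric
  relation on $M^k$ that is closed under addition.  Its transitive
  closure $\sim$ is therefore a monoid congruence.  The rule
  $(gc,m)\mapsto[cm]$, for $c\in R^k$ and $m\in M$, is well defined
  and induces a homomorphism $X\otimes_RM\to M^k/{\sim}$ that sends
  $g\otimes u$ to $[u]$.  Hence $u\sim v$.  To use the same $p$ in all
  steps, concatenate the columns and pad the matrices with zeros.  For
  the last statement, let $X\subseteq R^l$ be generated by the columns
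  of $W$, and use that $X\otimes_RM\to R^l\otimes_RM=M^l$ is
  injective.
\end{proof}

\section{Mono-flatness and Additive Regularity}

In this section, $\otimes$ without a subscript is taken over $\N$.  An
\textit{interval} is a set $[s,t)\subseteq\R$ with $s<t$ in
$\Q(\sqrt2)$.  Let $\Phi$ be the real vector space spanned by the
characteristic functions $\chi_Y$ of intervals $Y$.  Put
$\gamma(a+b\sqrt2):=b$ for $a,b\in\Q$, and define an $\R$-linear map
$\mu:\Phi\to\R$ by
\[
  \mu(f):=\sum_t\gamma(t)\,\bigl(f(t-)-f(t)\bigr),
\]
where $t$ runs over the jumps of $f$ and $f(t-)$ is the left limit.
For $Y=[s,t)$ we have $\mu(Y):=\mu(\chi_Y)=\gamma(t-s)$.  There are
arbitrarily small positive elements of $\Q(\sqrt2)$ with any
prescribed rational value of $\gamma$.  Consequently:
\begin{enumerate}
\item[$(*)$] If $q_0,\dots,q_N\in\Q$ have the sum $\mu(Y)$, then $Y$
  can be partitioned into intervals $Y_0,\dots,Y_N$ with
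  $\mu(Y_i)=q_i$.
\end{enumerate}
Consider the countable additive monoid
\[
  \Omega:=\{0\}\cup\{f\in\Phi\mid f(\R)\subseteq\N,\ \mu(f)>0\}.
\]
The last step of the next proof is a zigzag in the sense of Isbell
\cite{isbell}.

\begin{proposition}\label{prop:omega}
  For every commutative monoid $X$, the homomorphism
  $X\otimes\Omega\to X^{\R}$ that sends $x\otimes f$ to the function
  $t\mapsto f(t)x$ is injective.  Consequently, $R\otimes\Omega$ is a
  mono-flat left semimodule over every semiring $R$.
\end{proposition}

\begin{proof}
  Take two elements with the same image.  Padding with zeros, write
  them as $x\otimes m$ and $y\otimes m$, where $x,y$ are rows over $X$
  and $m\in\Omega^k$ has nonzero entries.  Write
  $m=\sum_jc_j\chi_{Y_j}$ with finitely many disjoint intervals $Y_j$
  and columns $c_j\in\N^k$.  Our assumption says that $xc_j=yc_j$ for
  all $j$.

  All entries of $\sum_j\mu(Y_j)c_j$ are positive.  Choose a rational
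  $\varepsilon>0$ such that this remains true for
  $\sum_j(\mu(Y_j)-\varepsilon)c_j$.  Then choose $N\ge1$ such that
  $\varepsilon+(\mu(Y_j)-\varepsilon)/N>0$ for all $j$.  By $(*)$, we
  can partition $Y_j$ into intervals $Y_{j0},\dots,Y_{jN}$ with
  \[
    \mu(Y_{j0})=\varepsilon,\qquad
    \mu(Y_{ji})=(\mu(Y_j)-\varepsilon)/N\quad(1\le i\le N).
  \]
  Put $s_i:=\sum_jc_j\chi_{Y_{ji}}$.  Then $m=s_0+\dots+s_N$, and all
  $s_i$ lie in $\Omega^k$ by the choice of $\varepsilon$.  The
  functions $\chi_{Y_{j0}}$ lie in $\Omega$, so
  \[
    w:=x\otimes s_0=\sum_jxc_j\otimes\chi_{Y_{j0}}
    =\sum_jyc_j\otimes\chi_{Y_{j0}}=y\otimes s_0.
  \]
  By the choice of $N$, the functions $\chi_{Y_{j0}}+\chi_{Y_{ji}}$
  lie in $\Omega$ too.  The same computation for $s_0+s_i$ therefore
  gives $w+x\otimes s_i=w+y\otimes s_i$ for $1\le i\le N$.  Thus, in
  the sum $x\otimes m=w+\sum_{i\ge1}x\otimes s_i$, we may replace $x$
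  by $y$ in one term after another.  Hence $x\otimes m=y\otimes m$.

  The second statement follows because
  $X\otimes_R(R\otimes\Omega)\cong X\otimes\Omega$ naturally in $X$,
  and the functor $X\mapsto X^\R$ preserves injections.
\end{proof}

To decide when $R\otimes\Omega$ is flat, we show that, in the absence
of additive regularity, any finite system of decompositions of $1$ can
be imitated by nonnegative real numbers.

\begin{lemma}\label{lem:real}
  Let $R$ be a semiring that is not additively regular.  Let
  $r_1,\dots,r_n\in R$ and $c_{il}\in\N$ satisfy $\sum_lc_{il}r_l=1$
  for $1\le i\le d$.  Then there are real numbers $\tau_l\ge0$ such
  that $\sum_lc_{il}\tau_l=1$ for $1\le i\le d$.
\end{lemma}

\begin{proof}
  Write $x\preceq y$ if $x+z=y$ for some $z\in R$.  This preorder is
  compatible with addition and multiplication, and $1+1\not\preceq1$
  by assumption.

  Suppose that no such $\tau_l$ exist.  By Farkas' lemma, there are
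  integers $y_i$ with $\sum_iy_i<0$ and $z_l:=\sum_iy_ic_{il}\ge0$ for
  all $l$.  Write $y_i=y_i^+-y_i^-$ with $y_i^\pm\in\N$, and put
  $P:=\sum_iy_i^+$ and $Q:=\sum_iy_i^-$.  In $R$ we have
  \[
    P\cdot1=\sum_{i,l}y_i^+c_{il}r_l
    =\sum_{i,l}y_i^-c_{il}r_l+\sum_lz_lr_l=Q\cdot1+\sum_lz_lr_l.
  \]
  Since $P<Q$, the positive integer $a:=P+1$ satisfies
  $(a+1)\cdot1\preceq a\cdot1$.

  Let $\Theta:=\{x\in R\mid 1+x\preceq1\}$.  This set contains $0$ but
  not $1$, is closed under addition, and is downward closed.  If
  $ax\preceq1$, then $x\in\Theta$, because $1=ax+z$ gives
  $1+x=(a+1)x+z\preceq1$.  We claim that
  \begin{equation}\label{eq:theta}
    r+s\preceq1\quad\Longrightarrow\quad r^{a-1}s\in\Theta .
  \end{equation}
  Indeed, write $1=r+u$ with $s\preceq u$.  Then
  $1=u+ru+\dots+r^{a-1}u+r^a$, and $r^{a-1}s\preceq r^iu$ for $0\le
  i<a$.  Hence $a\,r^{a-1}s\preceq1$, which proves \eqref{eq:theta}.

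  Now expand the product
  \[
    1=\Bigl(\,\prod_{i=1}^d\sum_lc_{il}r_l\Bigr)^{an^d}.
  \]
  Each resulting word is a product of $an^d$ blocks
  $r_{\lambda(1)}\cdots r_{\lambda(d)}$, where
  $\lambda:\{1,\dots,d\}\to\{1,\dots,n\}$ satisfies
  $c_{i\lambda(i)}\ge1$ for all $i$.  Every letter that occurs is
  $\preceq1$.  Since $1\notin\Theta$, one of these words, say $w$,
  lies outside $\Theta$.  Some map $\lambda$ is used in at least $a$
  blocks of $w$; let $\Lambda$ be its image.  Then
  $\sum_{l\in\Lambda}c_{il}\ge1$ for every $i$.

  If one of these sums were at least $2$, there would be
  $l,l'\in\Lambda$, possibly equal, with $r_l+r_{l'}\preceq1$.  Keep
  one letter $r_l$ in each of the first $a-1$ blocks of type
  $\lambda$, keep one letter $r_{l'}$ in the next such block, and
  replace all other letters of $w$ by $1$.  This gives $w\preceq
  r_l^{a-1}r_{l'}$, so $w\in\Theta$ by \eqref{eq:theta}, which is
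  false.  Therefore all the sums equal $1$.  But then the
  characteristic function of $\Lambda$ is a solution $(\tau_l)$,
  contrary to our supposition.
\end{proof}

\begin{theorem}\label{thm:omega}
  For a semiring $R$, the following are equivalent:
  \begin{enumerate}[\ \ (i)\ ]
  \item the mono-flat left $R$-semimodule $R\otimes\Omega$ is flat;
  \item $R$ is additively regular.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop:omega}, we may identify $R\otimes\Omega$
  with the semimodule of functions $\R\to R$ generated by the image of
  $\Omega$.

  (i) $\Longrightarrow$ (ii).  Choose four disjoint intervals
  $Y_{ij}$, $i,j\in\{1,2\}$, with $\mu(Y_{11})=-1$ and $\mu(Y_{ij})=2$
  otherwise.  The functions
  \[
    u_i:=\chi_{Y_{i1}}+\chi_{Y_{i2}},\qquad
    v_j:=\chi_{Y_{1j}}+\chi_{Y_{2j}}
  \]
  lie in $\Omega$, and $u_1+u_2=v_1+v_2$.  Apply
  Theorem~\ref{thm:lazard} to this relation and express the resulting
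  column $p$ through elements of $\Omega$.  We obtain
  $f_1,\dots,f_n\in\Omega$ and $a_{il},b_{jl}\in R$ such that, for all
  $t\in\R$,
  \[
    u_i(t)\cdot1=\sum_lf_l(t)a_{il},\quad
    v_j(t)\cdot1=\sum_lf_l(t)b_{jl},\quad
    a_{1l}+a_{2l}=b_{1l}+b_{2l}.
  \]
  Suppose that $R$ is not additively regular.  Then neither is the
  zerosumfree semiring $\overline R$, and from now on we read these
  equations in $\overline R$.

  Let $L$ be the set of those $l$ for which $a_{1l}\ne0$ and $f_l$ is
  not identically zero on $Y_{11}$, and let $l\in L$.  Since $u_2$ and
  $v_2$ vanish on $Y_{11}$, we have $a_{2l}=b_{2l}=0$, and so
  $b_{1l}=a_{1l}\ne0$.  It follows that $f_l$ vanishes wherever $u_1$
  or $v_1$ does, that is, everywhere outside $Y_{11}$.  On the other
  hand,
  \[
    \sum_{l\in L}f_l(t)a_{1l}=1\qquad(t\in Y_{11}),
  \]
  and only finitely many different equations occur here.  By
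  Lemma~\ref{lem:real}, there are real $\tau_l\ge0$ with $\sum_{l\in
    L}\tau_lf_l=\chi_{Y_{11}}$ in $\Phi$.  Applying $\mu$, we get
  $-1=\sum_{l\in L}\tau_l\,\mu(f_l)\ge0$, a contradiction.

  (ii) $\Longrightarrow$ (i).  Let $1+x+1=1$.  By $(*)$, every
  interval $Y$ contains an interval $Z$ with $\mu(Z)>|\mu(Y)|$.  Then
  $\chi_Y+\chi_Z$ and $\chi_Z$ lie in $\Omega$, and
  $\chi_Y=(\chi_Y+\chi_Z)+x\chi_Z$ as $R$-valued functions.  Hence
  $R\otimes\Omega$ is generated by all the $\chi_Y$.  It is thus the
  directed union of the free semimodules spanned by the characteristic
  functions of finite families of disjoint intervals.
\end{proof}

An additively regular semiring with cancellative addition is a ring.
Together with the classical Govorov--Lazard theorem, this gives

\begin{corollary}\label{cor:canc}
  Flatness and mono-flatness coincide over an additively cancellative
  semiring $R$ iff $R$ is a ring.  In particular, they differ over
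  $\N$, $\Q^+$ and $\R^+$.
\end{corollary}

Proposition~\ref{prop:omega} suggests a possible substitute for the
Govorov--Lazard theorem over $\N$.

\begin{problem}
  Does every mono-flat commutative monoid $M$ admit a homomorphism to
  a flat one, $F$, such that $X\otimes M\to X\otimes F$ is injective
  for all commutative monoids $X$?
\end{problem}

\section{Flatness over Additively Regular Semirings}

Throughout this section, $R$ is additively regular.  We recall some
standard facts.  The additive monoid of any $R$-semimodule $M$ is a
commutative inverse monoid: each $m$ has a unique inverse $-m$ with
$m-m+m=m$ and $-m+m-m=-m$.  Put $m^\circ:=m-m$.  The elements with a
given value of $m^\circ$ form an abelian group with the neutral
element $m^\circ$.

Let $e:=1^\circ\in R$.  Uniqueness of inverses gives $m^\circ=em$, and
$r^\circ=er=re$ for $r\in R$.  Thus the set $R^\circ=eR$ of additive
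idempotents is a semiring with the identity $e$, the map $r\mapsto
r^\circ$ is a homomorphism onto it, and $M^\circ:=eM$ is an
$R^\circ$-semimodule.  For matrices, $(CD)^\circ=C^\circ D=CD^\circ$.
We regard $R^\circ$-semimodules as $R$-semimodules.  If $X=X^\circ$ or
$M=M^\circ$, then $x\otimes m\mapsto x^\circ\otimes m^\circ$ is an
isomorphism
\begin{equation}\label{eq:base}
  X\otimes_RM\cong X^\circ\otimes_{R^\circ}M^\circ .
\end{equation}
Hence mono-flat $R^\circ$-semimodules are mono-flat over $R$, and
$M^\circ$ is mono-flat over $R^\circ$ whenever $M$ is mono-flat over
$R$.

\begin{lemma}\label{lem:interp}
  Let $M$ be a mono-flat left $R$-semimodule.  Let $W,G$ be matrices
  over $R^\circ$, and let $m\in M^k$ and $q\in(M^\circ)^n$ satisfy
  $Wm\le Gq$.  Then there are a column $p$ over $M$, a matrix $C$ over
  $R$ and a matrix $K$ over $R^\circ$ such that
  \[
    m=Cp,\qquad q=Kp,\qquad WC\le GK .
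  \]
\end{lemma}

\begin{proof}
  Let $J=J(W,G,q)\subseteq M^k$ be the set of all $Cp$ such that
  $WC\le GK$ and $Kp\le q$ for some matrix $K$ over $R^\circ$.
  Concatenation shows that $J$ is a submonoid, and $-J=J$ because
  $W(-C)=WC$.  We first prove that
  \begin{equation}\label{eq:bourne}
    m+j=j'\quad\text{for some }j,j'\in J .
  \end{equation}

  Let $W$ have $l$ rows.  On the right semimodule
  $R^k\times(R^\circ)^l\times(R^\circ)^n$ of triples of columns,
  declare $(c,y,d)\equiv(c',y',d')$ iff $d=d'$, $y+Gd=y'+Gd$, and
  \[
    c+z=c'+z'\quad\text{for some }z,z'\in R^k
    \text{ with }Wz+Wz'\le y+Gd .
  \]
  This relation is reflexive and symmetric.  Adding the witnesses
  $z,z'$ shows that it is transitive and compatible with addition, and
  multiplying them on the right shows that it is compatible with
  scalars.  Let $Y$ be the quotient semimodule.  Let $a,x,b$ be the
  rows over $Y$ formed by the classes of the standard generators of
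  the three factors, so that the class of $(c,y,d)$ is $ac+xy+bd$.
  Since $(c,Wc,0)\equiv(0,Wc,0)$ and $(0,Gd,d)\equiv(0,0,d)$, we have
  $a+xW=xW$ and $xG+b=b$.  Therefore, in $Y\otimes_RM$,
  \begin{gather*}
    b\otimes q=b\otimes q+x\otimes Gq,\qquad
    x\otimes Gq=x\otimes Gq+xW\otimes m,\\
    xW\otimes m=xW\otimes m+a\otimes m .
  \end{gather*}
  It follows that $b\otimes q=a\otimes m+b\otimes q$.  By
  mono-flatness, this also holds in $X\otimes_RM$, where $X\subseteq
  Y$ is generated by the entries of $a$ and $b$.

  Lemma~\ref{lem:chain} now connects $(0;q)$ with $(m;q)$ by steps
  from $(Cp;Dp)$ to $(C'p;D'p)$, where $aC+bD=aC'+bD'$.  By the
  definition of $\equiv$, the last equation means that
  $D^\circ=(D')^\circ=:K$ and that $C+Z=C'+Z'$ for some $Z,Z'$ with
  $WZ+WZ'\le GK$.  In each step $(Dp)^\circ=Kp=(D'p)^\circ$, so $Kp=q$
  throughout the chain.  Hence $Zp,Z'p\in J$ and $Cp+Zp=C'p+Z'p$.  The
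  relation ``$u+j=u'+j'$ for some $j,j'\in J$'' is an equivalence
  relation, so \eqref{eq:bourne} follows.

  Next, apply \eqref{eq:bourne} to $W':=(W;eI)$,
  $G':=\operatorname{diag}(G,eI)$ and $q':=(q;m^\circ)$, which satisfy
  $W'm\le G'q'$.  The set $J':=J(W',G',q')$ is contained in $J$, and
  the added rows ensure that $j^\circ\le m^\circ$ for all $j\in J'$.
  From $m+j=j'$ with $j,j'\in J'$ we get $m=m+j^\circ=j'-j\in J$.  So
  $m=Cp$ with $WC\le GK$ and $Kp\le q$.  To obtain $Kp=q$, replace
  $C$, $K$ and $p$ by $(C\ \ 0)$, $(K\ \ eI)$ and $(p;q)$.
\end{proof}

For additively idempotent semirings, the lemma has a converse.  The
resulting criterion resembles the interpolation conditions known for
acts over monoids \cite{stenstrom} and over ordered monoids
\cite{shi}.

\begin{theorem}\label{thm:criterion}
  For a left semimodule $M$ over an additively idempotent semiring
  $S$, the following are equivalent:
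  \begin{enumerate}[\ \ (i)\ ]
  \item $M$ is mono-flat;
  \item if $Wm\le Gq$ for matrices $W,G$ and columns $m,q$ over $M$,
    then $m=Cp$, $q=Kp$ and $WC\le GK$ for some matrices $C,K$ and
    some column $p$ over $M$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (i) $\Longrightarrow$ (ii) is a special case of
  Lemma~\ref{lem:interp}.

  (ii) $\Longrightarrow$ (i).  Let $X$ be a right semimodule, and
  consider the pairs $(x,m)$ of a row over $X$ and a column over $M$
  of the same length.  Write $(x,m)\sqsubseteq(y,q)$ if $m=Cp$, $q=Kp$
  and $xC\le yK$ for some $C,K,p$.  This implies $x\otimes m\le
  y\otimes q$.

  The relation $\sqsubseteq$ is reflexive.  For transitivity, let also
  $q=C'p'$, $u=K'p'$ and $yC'\le zK'$.  Applying (ii) to $Kp\le C'p'$,
  we get $p=Hp''$ and $p'=H'p''$ with $KH\le C'H'$.  Then $m=CHp''$,
  $u=K'H'p''$ and $xCH\le yKH\le yC'H'\le zK'H'$, as required.

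  The concatenation $((x\ \,x'),(m;m'))$ is an upper bound of $(x,m)$
  and $(x',m')$.  It is a least one: if both pairs lie below $(y,q)$,
  with witnesses $C,K,p$ and $C',K',p'$, use
  $\operatorname{diag}(C,C')$, $(K\ \,K')$ and $(p;p')$.  Thus the
  equivalence classes of the preorder form a semilattice $L$, whose
  zero is the class of $(0,0)$.  The pairs $(xC,p)$ and $(x,Cp)$ are
  always equivalent.  Taking for $C$ the matrices $(s)$ with $s\in S$,
  $(1\ \,1)$ and $(1;1)$, we see that there is a homomorphism
  $X\otimes_SM\to L$ sending $x\otimes m$ to the class of $(x,m)$.

  Therefore $x\otimes m\le y\otimes q$ iff $(x,m)\sqsubseteq(y,q)$.
  The latter condition does not change when $X$ is replaced by a
  larger semimodule, so $M$ is mono-flat.
\end{proof}

\begin{theorem}\label{thm:reduction}
  For a left semimodule $M$ over an additively regular semiring $R$,
  the following are equivalent:
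  \begin{enumerate}[\ \ (i)\ ]
  \item $M$ is flat;
  \item $M$ is mono-flat, and $M^\circ$ is flat over $R^\circ$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (i) $\Longrightarrow$ (ii).  The functor $M\mapsto M^\circ$
  preserves filtered colimits and sends free $R$-semimodules to free
  $R^\circ$-semimodules.

  (ii) $\Longrightarrow$ (i).  Let $Um=Vm$, and put $W:=(U-V;\,eI)$.
  Then $Wm=((Um)^\circ;m^\circ)=Wm^\circ$.  Lemma~\ref{lem:chain}
  gives a chain $m=u_0,\dots,u_r=m^\circ$ with $u_{i-1}=C_ip$,
  $u_i=D_ip$ and $WC_i=WD_i$.  In particular $C_i^\circ=D_i^\circ$, so
  all $u_i$ lie in the group with the neutral element $m^\circ$.  For
  $E:=\sum_i(C_i-D_i)$ we thus have $Ep=\sum_i(u_{i-1}-u_i)=m$.  Since
  $(U-V)C_i=(U-V)D_i$, the matrix $UE-VE$ is additively idempotent, so
  it equals $(UE)^\circ+(VE)^\circ$.  Adding $VE$, we obtain
  \begin{equation}\label{eq:group}
    UE+(VE)^\circ=VE+(UE)^\circ .
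  \end{equation}

  In $M^\circ$ we have $(UE)^\circ p^\circ=(VE)^\circ p^\circ$.  By
  flatness of $M^\circ$, there are $G$ over $R^\circ$ and $q$ over
  $M^\circ$ with $p^\circ=Gq$ and $(UE)^\circ G=(VE)^\circ G$.
  Lemma~\ref{lem:interp}, applied to $(eI)p\le Gq$, gives $p=Cp'$ and
  $q=Kp'$ with $C^\circ\le GK$.  Put $H:=C+GK$.  Then
  $Hp'=p+p^\circ=p$ and $H^\circ=GK$, whence
  $(UEH)^\circ=(VEH)^\circ$.  Multiplying \eqref{eq:group} by $H$, we
  conclude that
  \[
    UEH=UEH+(VEH)^\circ=VEH+(UEH)^\circ=VEH .
  \]
  As $m=EHp'$, the semimodule $M$ is flat by Theorem~\ref{thm:lazard}.
\end{proof}

\section{Coincidence of Flatness and Mono-flatness}

Let $S$ be an additively idempotent semiring.  A \textit{ladder} over
$S$ is a sequence of pairs of $k_n\times k_{n+1}$ matrices
$(A_n,B_n)$, $n\ge0$, such that
\[
  A_n\le B_n\quad\text{and}\quad B_nA_{n+1}\le A_nB_{n+1}
  \qquad\text{for all }n .
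\]
The ladder \textit{stabilizes} if there are $n\ge1$ and a matrix $E$
with
\[
  A_1\cdots A_n\le E\le B_1\cdots B_n\quad\text{and}\quad A_0E=B_0E .
\]
Thus $S$ is \textit{left T-stable} iff every ladder over $S$
stabilizes.  It is \textit{right T-stable} if the opposite semiring is
left T-stable.

Write $A_{[i,j)}:=A_i\cdots A_{j-1}$, with $A_{[i,i)}:=I$, and define
$B_{[i,j)}$ likewise.  In any ladder,
\begin{equation}\label{eq:exchange}
  B_{[i,j)}A_{[j,N)}\le A_{[i,j)}B_{[j,N)}
  \qquad(i\le j,\ N\ge 2j).
\end{equation}
Indeed, moving a letter $B$ to the right past a letter $A$ can only
increase a product.  So we may move the $j-i$ letters $B$ to the last
$j-i$ positions, whose indices are at least $j$, and then replace the
remaining letters $A$ with indices at least $j$ by $B$.

The following semimodule plays the role of the flat module that Bass
\cite{bass} attached to a sequence of elements of a ring.

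\begin{lemma}\label{lem:ladder}
  For every ladder over $S$ there is a countably generated mono-flat
  left $S$-semimodule $M$ such that the ladder stabilizes if $M$ is
  flat.
\end{lemma}

\begin{proof}
  Consider the pairs $(x,i)$, where $i\ge0$ and $x$ is a row over $S$
  of length $k_i$.  Write $(x,i)\sqsubseteq(y,j)$ if $xA_{[i,N)}\le
  yB_{[j,N)}$ for some $N\ge i,j$; the inequality then holds for all
  larger $N$.  This relation is reflexive.  It is also transitive: if
  $xA_{[i,h)}\le yB_{[j,h)}$ and $yA_{[j,h)}\le zB_{[l,h)}$, then
  \eqref{eq:exchange} gives
  \[
    xA_{[i,2h)}\le yB_{[j,h)}A_{[h,2h)}\le yA_{[j,h)}B_{[h,2h)}
    \le zB_{[l,2h)} .
  \]
  Let $M$ be the ordered set of the equivalence classes $[x,i]$.
  Taking $N=i+1$, we see that $[x,i]\le[xA_i,i+1]\le[xB_i,i+1]\le
  [x,i]$, so these classes are equal.  Hence any finitely many
  elements of $M$ have representatives with a common index, which may
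  be taken arbitrarily large.  By the definition of $\sqsubseteq$, the
  class $[0,i]$ is the least element and $[x+y,i]$ is the join of
  $[x,i]$ and $[y,i]$.  With $s[x,i]:=[sx,i]$, the semilattice $M$
  becomes a left $S$-semimodule.

  Let $m_i\in M^{k_i}$ be the column of the classes of the unit rows
  with the index $i$.  The entries of the $m_i$ generate $M$, we have
  $m_i=A_im_{i+1}=B_im_{i+1}$, and for matrices $P,Q$,
  \begin{equation}\label{eq:order}
    Pm_i\le Qm_j\ \Longleftrightarrow\
    PA_{[i,N)}\le QB_{[j,N)}\text{ for all large }N .
  \end{equation}
  Suppose that $Wm\le Gq$, and write $m=Pm_i$ and $q=Qm_i$.  By
  \eqref{eq:order}, for large $N$ the data $C:=PA_{[i,N)}$,
  $K:=QB_{[i,N)}$ and $p:=m_N$ satisfy condition (ii) of
  Theorem~\ref{thm:criterion}.  So $M$ is mono-flat.

  Now let $M$ be flat.  Applying Theorem~\ref{thm:lazard} to
  $A_0m_1=B_0m_1$, we find $j\ge1$ and a matrix $F$ with $m_1=Fm_j$
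  and $A_0F=B_0F$.  By \eqref{eq:order}, there is $h>j$ with
  $A_{[1,h)}\le FB_{[j,h)}$ and $FA_{[j,h)}\le B_{[1,h)}$.  Put
  $E:=FB_{[j,h)}A_{[h,2h)}$.  Then $A_0E=B_0E$ and, by
  \eqref{eq:exchange},
  \[
    A_{[1,2h)}\le E\le FA_{[j,h)}B_{[h,2h)}\le B_{[1,2h)} .
  \]
  Thus the ladder stabilizes.
\end{proof}

We can now solve Problem~3.9 of \cite{kat:flat}.

\begin{theorem}\label{thm:main}
  For an arbitrary semiring $R$, the following are equivalent:
  \begin{enumerate}[\ \ (i)\ ]
  \item every mono-flat left $R$-semimodule is flat;
  \item every countably generated mono-flat left $R$-semimodule is
    flat;
  \item $R$ is additively regular, and the semiring $R^\circ$ of its
    additive idempotents is left T-stable.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (i) $\Longrightarrow$ (ii) is trivial.

  (ii) $\Longrightarrow$ (iii).  Since $\Omega$ is countable, $R$ is
  additively regular by Theorem~\ref{thm:omega}.  Given a ladder over
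  $R^\circ$, let $M$ be the $R^\circ$-semimodule of
  Lemma~\ref{lem:ladder}.  By \eqref{eq:base} it is mono-flat over
  $R$, and hence flat over $R$.  By Theorem~\ref{thm:reduction},
  $M=M^\circ$ is flat over $R^\circ$, so the ladder stabilizes.

  (iii) $\Longrightarrow$ (i).  By \eqref{eq:base} and
  Theorem~\ref{thm:reduction}, it suffices to show that every
  mono-flat $R^\circ$-semimodule $M$ is flat.  Let $Um=Vm$, and put
  \[
    A_0:=(U;V),\qquad B_0:=(U+V;\,U+V),\qquad m_1:=m .
  \]
  Then $A_0\le B_0$ and $A_0m_1=B_0m_1$.  Suppose that $A_n$, $B_n$
  and $m_{n+1}$ have been defined, with $A_nm_{n+1}=B_nm_{n+1}$.
  Apply Theorem~\ref{thm:criterion} to
  $(B_n;I)\,m_{n+1}\le(A_n;I)\,m_{n+1}$, and denote the resulting
  $C,K,p$ by $A_{n+1},B_{n+1},m_{n+2}$.  They satisfy
  \begin{gather*}
    m_{n+1}=A_{n+1}m_{n+2}=B_{n+1}m_{n+2},\\
    B_nA_{n+1}\le A_nB_{n+1},\qquad A_{n+1}\le B_{n+1} .
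  \end{gather*}
  This recursion produces a ladder.  Let $n$ and $E$ witness its
  stabilization.  Then
  \[
    m=A_1\cdots A_nm_{n+1}\le Em_{n+1}\le B_1\cdots B_nm_{n+1}=m ,
  \]
  so $m=Em_{n+1}$.  Also, $A_0E=B_0E$ gives $UE=(U+V)E=VE$.  By
  Theorem~\ref{thm:lazard}, $M$ is flat.
\end{proof}

For a ring we have $R^\circ=0$, so the theorem contains the classical
one.  For other applications we give one necessary and two sufficient
conditions for T-stability.

\begin{proposition}\label{prop:necessary}
  If $S$ is left T-stable and $P$ is a square matrix over $S$, then
  $(I+P)^n=(I+P)^{n+1}$ for some $n$.
\end{proposition}

\begin{proof}
  For the constant ladder $(I,I+P)$ we get $I\le E\le(I+P)^n$ with
  $(I+P)E=E$.  Hence $(I+P)^{n+1}\le(I+P)^{n+1}E=E\le(I+P)^n$, and the
  opposite inequality always holds.
\end{proof}

\begin{proposition}\label{prop:sufficient}
  An additively idempotent semiring $S$ is left T-stable in each of
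  the following cases:
  \begin{enumerate}[\ \ (i)\ ]
  \item every finite subset of $S$ lies in a subsemiring $S_0$ such
    that, for some $h\ge1$, the left $S_0$-semimodule $S$ is a
    directed union of finite direct sums of semimodules whose chains
    have at most $h$ elements;
  \item $S$ is a bounded distributive lattice.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Fix a ladder, and put $A:=A_0$, $B:=B_0$ and $k:=k_1$.  For given
  $n$, the matrices $W_j:=A_1\cdots A_{n-j}B_{n-j+1}\cdots B_n$, $0\le
  j\le n$, increase from $A_1\cdots A_n$ to $B_1\cdots B_n$.  Moving
  the letter $B_0$ to the right shows that $BW_j\le AW_{j+1}$ for
  $j<n$.  Since $A\le B$ and $E$ may be chosen column by column, it is
  enough to find $n$ with the following property:
  \begin{enumerate}
  \item[$(\dagger)$] If $c_0\le\dots\le c_n$ in $S^k$ satisfy $Bc_j\le
    Ac_{j+1}$ for all $j<n$, then there is $c\in S^k$ with $c_0\le
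    c\le c_n$ and $Bc\le Ac$.
  \end{enumerate}

  (i).  Choose $S_0$ containing the entries of $A$ and $B$, and put
  $n:=kh$.  The entries of all $c_j$ lie in one of the given direct
  sums $\bigoplus_\alpha L_\alpha$.  For each $\alpha$, the
  $\alpha$-components of $c_0,\dots,c_n$ form an increasing sequence
  in $L_\alpha^k$, so two consecutive ones coincide.  Take their
  common value as the $\alpha$-component of $c$.

  (ii).  Let $d$ be the total number of entries of $A$ and $B$, and
  put $n:=(k+1)(d+1)$.  To prove $(\dagger)$, we may replace $S$ by
  the finite bounded sublattice generated by the entries of $A$, $B$
  and the $c_j$.  By Birkhoff's representation theorem, $S$ is then
  the lattice of all monotone maps from a finite ordered set $P$ to
  $\B$.

  For $x\in P$, let $\nu(x)$ be the number of entries of $A(x)$ and
  $B(x)$ that equal $1$.  Let $c(x)$ be the greatest $y\in\B^k$ with
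  $B(x)y\le A(x)y$ and $y\le c_{(k+1)(\nu(x)+1)}(x)$; it exists
  because these $y$ form a submonoid.  Among the $k+2$ vectors
  $c_j(x)$ with $(k+1)\nu(x)\le j\le(k+1)(\nu(x)+1)$, two consecutive
  ones coincide, and their common value is such a $y$.  Therefore
  \[
    c_{(k+1)\nu(x)}(x)\le c(x)\le c_{(k+1)(\nu(x)+1)}(x).
  \]
  Let $x\le x'$.  If $\nu(x)<\nu(x')$, these inequalities give
  $c(x)\le c(x')$.  If $\nu(x)=\nu(x')$, then $A(x)=A(x')$ and
  $B(x)=B(x')$, and $c(x)\le c(x')$ by the definition of $c(x')$.
  Thus $c$ is monotone, \textit{i.e.}, $c\in S^k$, and it satisfies
  $(\dagger)$.
\end{proof}

A finite additively idempotent semiring satisfies (i) with $S_0=S$.
So for finite semirings the answer depends on a single equation.

\begin{corollary}\label{cor:finite}
  For a finite semiring $R$, the following are equivalent:
  \begin{enumerate}[\ \ (i)\ ]
  \item every mono-flat left $R$-semimodule is flat;
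  \item every mono-flat right $R$-semimodule is flat;
  \item $1+x+1=1$ for some $x\in R$.
  \end{enumerate}
\end{corollary}

For instance, the two notions differ over the three-element semiring
$\{0,1,2\}$ with $2+1=2$.  Theorem~\ref{thm:main} and
Proposition~\ref{prop:sufficient} also give the following extension of
\cite{kat:bool}.

\begin{corollary}\label{cor:lattice}
  Flatness and mono-flatness coincide over every additively regular
  semiring $R$ for which $R^\circ$ is finite or is a bounded
  distributive lattice.  In particular, they coincide over all bounded
  distributive lattices.
\end{corollary}

Next we treat semisimple semirings without the hypothesis of additive
regularity made in \cite[Theorem~5.19]{kn}.

\begin{corollary}\label{cor:semisimple}
  Let $R=M_{n_1}(D_1)\times\dots\times M_{n_r}(D_r)$ with division
  semirings $D_i$.  All mono-flat left $R$-semimodules are flat iff
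  each $D_i$ is a division ring or is isomorphic to $\B$.
\end{corollary}

\begin{proof}
  $\Longrightarrow$.  Each $D_i$ is additively regular, and its
  multiplicative idempotent $1^\circ$ is $0$ or $1$.  In the first
  case $D_i$ is a ring.  In the second, $D_i$ is additively
  idempotent, and Proposition~\ref{prop:necessary}, applied to scalar
  matrices in the $i$-th factor, gives $(1+a)^n=(1+a)^{n+1}$ for each
  $a\in D_i$ and some $n$.  Hence $a\le1$.  For $a\ne0$ we also have
  $a^{-1}\le1$, so $a=1$.

  $\Longleftarrow$.  Here $R$ is additively regular and $R^\circ$ is
  finite.
\end{proof}

\begin{examples}\label{ex}
  a) The group semiring $\B[G]$ is left T-stable iff $G$ is locally
  finite.  For necessity, apply Proposition~\ref{prop:necessary} to
  the sum of a finite subset of $G$ that is closed under inversion.
  For sufficiency, use Proposition~\ref{prop:sufficient}\,(i): if
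  $H\subseteq H'$ are finite subgroups, then $\B[H']$ is free over
  $\B[H]$.\smallskip

  b) Call a semiring \textit{simple} if it is both ideal- and
  congruence-simple.  The simple semirings in \cite[Theorem~5.17]{knz}
  that are not rings are finite.  For infinite ones, both behaviors
  occur.  The direct limit of the simple semirings $M_{2^n}(\B)$ under
  the maps $a\mapsto\operatorname{diag}(a,a)$ is infinite and simple.
  Each term is free over the earlier ones, so the limit is left
  T-stable by Proposition~\ref{prop:sufficient}\,(i).

  Now let $S$ be the semiring of row- and column-finite $\N\times\N$
  matrices over $\B$, where matrices differing in finitely many
  entries are identified.  Let $u,v$ represent different elements, say
  $u_{ij}=1$ and $v_{ij}=0$ at infinitely many positions.  Among these
  we can inductively choose positions $(i_n,j_n)$ such that $u$ and
  $v$ vanish at $(i_n,j_m)$ for all $m\ne n$.  Selecting the rows
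  $i_n$ and the columns $j_n$ gives $x,y\in S$ with $xuy=1$ and
  $xvy=0$.  Hence $S$ is simple.  For the shift matrix $a$, the powers
  of $1+a$ are all different in $S$.  So $S$ has a mono-flat
  semimodule that is not flat.\smallskip

  c) The coincidence of flatness and mono-flatness is not left-right
  symmetric.  Let $S$ consist of the $\N\times\N$ matrices $\beta I+X$
  over $\B[t]$, where $\beta\in\B$ and $X$ is strictly upper
  triangular with finitely many nonzero entries and $\deg X_{ij}\le
  j-i$.  Denote the matrix units by $\varepsilon_{ij}$.  The elements
  $A_n:=\varepsilon_{n,n+1}$ and $B_n:=(1+t)\varepsilon_{n,n+1}$ of
  $S$ form a ladder.  If $E\ge A_1\cdots A_n=\varepsilon_{1,n+1}$,
  then the $(0,n+1)$-entries of $A_0E$ and $B_0E$ are nonzero
  polynomials of different degrees.  So $S$ is not left T-stable.

  On the other hand, $S$ is the union of the finite subsemirings $S_n$
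  defined by $X_{ij}=0$ for $j>n$.  As a right $S_n$-semimodule, $S$
  is the direct sum of $S_n$ and the two-element semimodules
  $\{0,t^d\varepsilon_{ij}\}$ with $j>n$, $i<j$ and $d\le j-i$.  By
  the right-sided version of Proposition~\ref{prop:sufficient}\,(i),
  $S$ is right T-stable.  Since $S$ is locally finite, this example
  also shows that left T-stability of all finitely generated
  subsemirings is not sufficient, and that the converse of
  Proposition~\ref{prop:necessary} fails.
\end{examples}

\begin{problem}
  Is every left T-stable simple additively idempotent semiring locally
  finite?
\end{problem}

\section{Perfect and Absolutely Mono-flat Semirings}

We end with the two neighboring questions: when all flat semimodules
are projective, and when all semimodules are mono-flat.  The proofs
are short and independent of Theorem~\ref{thm:main}, but we do not
know a reference for either statement in this generality.

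A semiring is \textit{left perfect} if all its flat left semimodules
are projective.  It was conjectured in \cite{kat:perf} that an
additively regular perfect semiring is a ring.  No hypothesis on the
addition is needed.

\begin{theorem}\label{thm:perfect}
  A semiring is left perfect iff it is a left perfect ring.
\end{theorem}

\begin{proof}
  For rings this is Bass's theorem \cite{bass}.  Suppose that $R$ is
  left perfect and $S:=\overline R\ne0$.  Let $F_R$ be the semimodule
  of $R$-valued step functions on $[0,1)$ with dyadic break points.
  It is the direct limit of free semimodules of ranks $2^n$, so it is
  flat, and hence projective.  Then $F_S\cong S\otimes_RF_R$ is
  projective over $S$.  Choose homomorphisms $\iota:F_S\to
  S^{(\Lambda)}$ and $\pi:S^{(\Lambda)}\to F_S$ with
  $\pi\iota=\mathrm{id}$.

  The image under $\iota$ of the constant function $1$ is supported on
  a finite set $\Lambda_0\subseteq\Lambda$.  The characteristic
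  function of any dyadic interval is a summand of $1$.  Since $S$ is
  zerosumfree, its image is supported on $\Lambda_0$ too.  Thus
  $F_S=\pi(S^{(\Lambda_0)})$ is finitely generated.  This is
  impossible, because the linear combinations of finitely many step
  functions have their jumps in a fixed finite set.
\end{proof}

A commutative semiring all of whose semimodules are flat is a von
Neumann regular ring \cite[Theorem~2.11]{kat:flat}.  Here
commutativity can be dropped, and flatness can be weakened to
mono-flatness.

\begin{theorem}\label{thm:absolute}
  All left $R$-semimodules are mono-flat iff $R$ is a von Neumann
  regular ring.
\end{theorem}

\begin{proof}
  For rings this is classical \cite[Theorem~4.21]{lam}.  Suppose that
  $S:=\overline R\ne0$.  Tensor products of $S$-semimodules over $S$
  and over $R$ agree, so it suffices to find an $S$-semimodule that is
  not mono-flat.

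  Let $M$ be generated, inside the $S$-valued functions on
  $\{1,2\}\times\{1,2\}$, by the characteristic functions $u_1,u_2$ of
  the rows and $v_1,v_2$ of the columns.  For $m:=(u_1;u_2;v_1;v_2)$,
  $U:=(1\ 1\ 0\ 0)$ and $V:=(0\ 0\ 1\ 1)$ we have $Um=Vm$.  Hence
  $W(m;0)=W(0;m)$, where
  \[
    W:=\begin{pmatrix}I&I\\U&V\\V&U\end{pmatrix}.
  \]
  If $M$ were mono-flat, Lemma~\ref{lem:chain} would connect $(m;0)$
  with $(0;m)$ by steps from $(Cp;C'p)$ to $(Dp;D'p)$ with
  $W(C;C')=W(D;D')$.  We may take $p=m$, since its entries generate
  $M$.

  Consider a step that starts at $(m;0)$.  Evaluating $Cm=m$ and
  $C'm=0$ at the four points and using that $S$ is zerosumfree, we get
  $C=I$ and $C'=0$.  Then $D+D'=I$, so $D'$ is diagonal.  The
  equations $UD+VD'=U$ and $VD+UD'=V$ now force $D'=0$, and so $D=I$.
  Thus the chain never leaves $(m;0)$, which contradicts $m\ne0$.
\end{proof}

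\end{document}
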